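\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Relaxation Time of the Edge Dynamics on Subcritical Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Markov chain of Denise, Vasconcellos and Welsh on the labelled $n$-vertex graphs from an addable minor-closed class. In each step a random edge is inserted or deleted, provided that the result stays in the class. We show that for every subcritical class the relaxation time is $\Theta(n^2)$, and that the chain mixes in $O(n^3\log n)$ steps from any initial graph. The result applies to all addable minor-closed classes that omit a planar graph, among them outerplanar graphs, series-parallel graphs and graphs of tree-width at most $k$.
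\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a class of graphs that is closed under deleting edges, and let $\cG_n$ be the set of its members with vertex set $[n]=\{1,\dots,n\}$. There is a simple random walk on $\cG_n$: pick a uniformly random pair of vertices, delete the edge between them if it is present, and insert it if it is absent and the new graph lies in $\cG$. We call this chain the \emph{edge dynamics}. Its stationary distribution is uniform, and we ask how quickly it is approached when $n$ is large.

The chain was proposed for planar graphs by Denise, Vasconcellos and Welsh \cite{DVW} in 1996, without a bound on its rate of convergence; see Fusy \cite{Fusy} for a discussion. The polynomial-time samplers found later, such as those in \cite{BK,Fusy}, rely on recursive decompositions and give no information about the chain. Forests are well understood, because they are the independent sets of a matroid. Here Chen, Chen, Chen, Yin and Zhang \cite{CCCYZ} obtained the mixing time $O(n^2\log n)$, following the work of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} on matroid bases. Polynomial bounds are also available for some chains on embedded graphs, see e.g.\ Caraceni \cite{Car}. However, we know of no polynomial bound in the literature for the edge dynamics on outerplanar graphs, on series-parallel graphs, or on graphs of tree-width at most $k$ for any $k\ge2$.

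We settle this problem for all \emph{subcritical} addable minor-closed classes. Roughly speaking, these are the classes in which a typical graph is a tree-like arrangement of blocks whose sizes have exponential tails \cite{DFKKR,PS}. Our main result, Theorem~\ref{te:main}, determines the relaxation time up to a constant factor: for each such class there is a constant $C$ with
\[
\tfrac12\, n(n-1)\le \trel\le C\,n(n-1).
\]
It follows, see Corollary~\ref{co:mix}, that the mixing time from the worst initial graph satisfies
\[
\big(\tfrac12-o(1)\big)\,n^2\log n\le \tmix(1/4)\le C\,n^3\log n .
\]
The exponents do not depend on the class. No assumption is made on the shape of the blocks, and the tree-width may be unbounded, as it is in the subcritical classes of Georgakopoulos and Wagner \cite{GW}.

Subcriticality describes typical graphs, whereas a spectral gap concerns all graphs, including those that consist of one giant block. To deal with them we view a connected graph as a collection of $2$-edge-connected \emph{clusters} joined by a tree of bridges. Given the clusters, the bridges form a uniform spanning tree of a multigraph, and the clusters themselves follow a hard-core model. We show that this model has a spectral gap of constant order when whole clusters are allowed to appear and disappear. The main step is then to replace the disappearance of a large cluster by moves of bounded size. Using separators, we construct a random way of \emph{peeling} a bounded piece off any large cluster. Subcriticality implies that peeling is a strict contraction with respect to the equilibrium weights, so its cost does not accumulate. Finally, every peeling move is carried out by single-edge steps with bounded congestion.

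The theorem applies to every addable minor-closed class that omits a planar graph, see Corollary~\ref{co:planar}. For this we need such classes to be subcritical. That is one direction of a conjecture of Noy \cite{Noy}, whose other direction was refuted in \cite{GW}. As we have no published proof to cite, we include one. Two questions remain outside our results. The class of all planar graphs is not subcritical \cite{PS}, so it is not covered, and we do not close the factor $n$ between the two bounds on the mixing time.

\subsection*{Outline}
Section~\ref{sec:chains} defines the chain and collects three general variance inequalities. Section~\ref{sec:classes} contains the facts about minor-closed classes that we use, and the description of a connected graph by its clusters. The peeling moves are constructed in Section~\ref{sec:peeling}. In Section~\ref{sec:config} we prove that they have a spectral gap of constant order, and in Section~\ref{sec:main} we deduce the main theorem. Section~\ref{sec:planar} treats classes with a planar excluded minor.

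\section{Markov Chains and Poincar\'e Inequalities}
\label{sec:chains}

We write $\nu[g]$ for the expectation of $g$ under $\nu$. For a set $\xi$ and an element $K$ we abbreviate $\xi\cup\{K\}$ and $\xi\setminus\{K\}$ by $\xi+K$ and $\xi-K$.

\subsection{The Edge Dynamics}
We use the lazy version of the chain, which does nothing with probability $1/2$. Thus two graphs in $\cG_n$ that differ in one edge have transition probability $1/(n(n-1))$. For a real function $f$ on $\cG_n$ and $\Omega\subset\cG_n$ put
\[
\cE(f)=\sum_{G\in\cG_n}\sum_{e\in E(G)}\big(f(G)-f(G-e)\big)^2,
\qquad
\cV(f;\Omega)=\min_{c\in\mathbb R}\sum_{G\in\Omega}\big(f(G)-c\big)^2 .
\]
The relaxation time $\trel$ is the inverse of the spectral gap, and $\tmix(\epsilon)$ is the number of steps after which the total variation distance to equilibrium is at most $\epsilon$ for every initial graph. By \cite[Ch.\ 12 and 13]{LP},
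\begin{equation}
\label{eq:trel}
\trel=n(n-1)\sup_{f\text{ non-constant}}\frac{\cV(f;\cG_n)}{\cE(f)},
\qquad
\tmix(\epsilon)\le\big\lceil\trel\log(|\cG_n|/\epsilon)\big\rceil .
\end{equation}

\subsection{Spanning Trees}
The bases-exchange walk of a matroid of rank $\ell$ deletes a uniform element of the current basis and then moves to a uniform basis containing the remaining elements. Its spectral gap is at least $1/\ell$ by \cite[Thm.\ 1.1]{ALOV}. We use this in the following form.

\begin{lemma}
\label{le:trees}
Let $\phi$ be a function on the forests of a connected multigraph, and let $\bar\phi$ be its average over the spanning trees $T$. Then
\[
\sum_T\big(\phi(T)-\bar\phi\big)^2\le\sum_T\sum_{e\in T}\big(\phi(T)-\phi(T-e)\big)^2 .
\]
\end{lemma}
\begin{proof}
By the bound on the gap, the left side is at most $\sum_F\min_c\sum_{T\supset F}(\phi(T)-c)^2$, where $F$ ranges over the forests that are one edge short of a spanning tree. Take $c=\phi(F)$.
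\end{proof}

\subsection{Birth and Death Dynamics}
Let $\nu$ be a probability measure whose support is a finite family of sets that is closed under taking subsets. For $\xi$ in the support define
\[
\lambda_K(\xi)=\one_{K\notin\xi}\,\frac{\nu(\xi+K)}{\nu(\xi)},
\qquad
Q_{K,K'}(\xi)=\lambda_K(\xi)\big(\lambda_{K'}(\xi)-\lambda_{K'}(\xi+K)\big),
\]
where $Q_{K,K'}(\xi)=0$ if $\lambda_K(\xi)=0$. The matrix $Q(\xi)$ is symmetric. Set $\nabla_Kg(\xi)=g(\xi+K)-g(\xi)$. The next lemma is an instance of the Bochner method of Kondratiev and Lytvynov \cite{KL} and of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. A closely related criterion is \cite{CCCYZ}'s condition on pairwise dependency matrices.

\begin{lemma}
\label{le:bochner}
Suppose that $\sum_{K,K'}Q_{K,K'}(\xi)c_Kc_{K'}\ge-\frac12\sum_K\lambda_K(\xi)c_K^2$ for all $\xi$ and all real vectors $(c_K)$. Then for every function $g$
\[
\Var_\nu(g)\le2\,\nu\Big[\sum_K\lambda_K(\nabla_Kg)^2\Big]=2\,\nu\Big[\sum_{K\in\xi}\big(g(\xi)-g(\xi-K)\big)^2\Big].
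\]
\end{lemma}
\begin{proof}
The generator $\cL g(\xi)=\sum_K\lambda_K(\xi)\nabla_Kg(\xi)-\sum_{K\in\xi}\nabla_Kg(\xi-K)$ is irreducible and reversible, with Dirichlet form $-\nu[g\cL g]=\nu[\sum_K\lambda_K(\nabla_Kg)^2]$. Expand $(\cL g)^2$ and remove each sum over $K\in\xi$ by the identity $\nu[\sum_{K\in\xi}\psi(\xi-K,K)]=\nu[\sum_K\lambda_K(\xi)\psi(\xi,K)]$. This gives
\[
\nu[(\cL g)^2]=-\nu[g\cL g]
+\nu\Big[\sum_{K,K'}\lambda_K(\xi)\lambda_{K'}(\xi+K)(\nabla_K\nabla_{K'}g)^2\Big]
+\nu\Big[\sum_{K,K'}Q_{K,K'}\nabla_Kg\,\nabla_{K'}g\Big].
\]
Hence $\nu[(\cL g)^2]\ge-\frac12\nu[g\cL g]$, and every nonzero eigenvalue of $-\cL$ is at least $1/2$.
\end{proof}

\subsection{Conditioning on Many Events}
We shall twice pass from one level of description to another, in the manner of the two-scale arguments going back to Lu and Yau \cite{LY}. The error terms are controlled by duality.

\begin{lemma}
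\label{le:duality}
Let $A_\alpha$ be finitely many events of positive $\nu$-probability and let $p_\alpha\ge0$. Suppose that
$\Var_\nu(\sum_\alpha p_\alpha c_\alpha\one_{A_\alpha})\le\Lambda\sum_\alpha p_\alpha\nu(A_\alpha)c_\alpha^2$
for all real vectors $(c_\alpha)$. Then for every function $g$
\[
\sum_\alpha p_\alpha\nu(A_\alpha)\big(\nu[g\mid A_\alpha]-\nu[g]\big)^2\le\Lambda\Var_\nu(g).
\]
\end{lemma}
\begin{proof}
With $c_\alpha=\nu[g\mid A_\alpha]-\nu[g]$, the left side is the covariance of $g$ and $\sum_\alpha p_\alpha c_\alpha\one_{A_\alpha}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Minor-Closed Classes, Subcriticality and Clusters}
\label{sec:classes}

\subsection{Minor-Closed Classes}
Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A vertex set $X$ is \emph{connected} if it induces a connected subgraph. We write $N(X)=N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$. An edge \emph{meets} $X$ if it has an end in $X$.

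From now on $\cG$ is a minor-closed class that does not contain all graphs and is \emph{addable}, that is, its excluded minors are $2$-connected. So $\cG$ contains all forests, and a graph lies in $\cG$ if and only if all its blocks do. We fix $h$ such that the complete graph on $h$ vertices is not in $\cG$. The letters $C,c$ denote positive constants that depend only on $\cG$ and may change from line to line.

By Mader's theorem \cite{Mad} the graphs in $\cG$ have bounded degeneracy. Hence there is a $d$ such that every $G\in\cG$ has at most $d|G|$ nonempty cliques, and in particular at most $d|G|$ edges. Moreover $|\cG_n|\le C^nn!$ by \cite{NSTW}. The following two lemmas are standard; compare \cite{LT} and \cite{FV}.

\begin{lemma}
\label{le:separator}
For every $G\in\cG$ and $r\ge1$ there is a set $W\subset V(G)$ such that all components of $G-W$ have at most $r$ vertices and
\[
|W|+\sum_{S\in\cS}|S|\le C|G|/\sqrt r,
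\]
where $\cS$ is the set of distinct nonempty neighbourhoods of these components. The constant $C$ does not depend on $r$.
\end{lemma}
\begin{proof}
By \cite{AST}, a graph in $\cG$ with $m$ vertices can be split into components of size at most $2m/3$ by deleting at most $h^{3/2}\sqrt m$ vertices. Apply this recursively to all components of size $m>r$, and charge $h^{3/2}/\sqrt m$ to each of their vertices. The charges of a fixed vertex are dominated by a geometric series, so $|W|\le C|G|/\sqrt r$.

Next keep one component for each $S\in\cS$ and contract it to a vertex. Go through these vertices in turn. If the neighbourhood of the current one contains two vertices that are not yet adjacent, contract it into one of them; otherwise delete it. The result is a minor of $G$ on $W$. The first case occurs at most $d|W|$ times, as it creates an edge. In the second case $S$ is a clique of the final graph. Thus $|\cS|\le2d|W|$. The incidence graph of $W$ and $\cS$ is also a minor of $G$, whence $\sum_{S}|S|\le d(|W|+|\cS|)$.
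\end{proof}

\begin{lemma}
\label{le:sets}
In any graph, a given vertex lies in at most $2^t$ connected sets $X$ with $|X|+|N(X)|\le t$.
\end{lemma}
\begin{proof}
Explore $X$ from the vertex, always asking whether the smallest undecided neighbour of the part found so far belongs to $X$. Fewer than $t$ answers determine $X$.
\end{proof}

\subsection{Subcritical Classes}
Let $B(x)$ be the exponential generating series of the graphs in $\cG$ that are $2$-connected or a single edge, and let $R\in(0,\infty]$ be its radius of convergence.

\begin{definition}
The class $\cG$ is subcritical if there is a number $0<y<R$ with $yB''(y)=1$.
\end{definition}

This agrees with the usual definition by \cite[Lem.\ 2.8]{PS}. A \emph{cluster} is a $2$-edge-connected graph in $\cG$ with at least three vertices. Let $a_m$ be the number of clusters with vertex set $[m]$, except that $a_1=1$, and put
\[
\Phi(x)=\sum_{m\ge1}m^2a_m\frac{x^m}{m!}.
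\]
Subcriticality enters our proof only through the next lemma.

\begin{lemma}
\label{le:theta}
If $\cG$ is subcritical, then there are $0<\theta<\rho$ with $\Phi(\theta)>1$ and $a_m\le C\rho^{-m}m!$ for all $m$.
\end{lemma}
\begin{proof}
A connected graph is bridgeless if and only if none of its blocks is an edge. Decomposing at a root vertex shows that $A(x)=\sum_mma_mx^m/m!$ satisfies $A=x\exp(B'(A)-A)$. The series $B'(t)-t$ has nonnegative coefficients. For $\psi(t)=t\exp(t-B'(t))$ we have
\[
\psi'(t)/\psi(t)=\big(1-t(B''(t)-1)\big)/t .
\]
The function $t(B''(t)-1)$ is nondecreasing and equals $1-y<1$ at $y$. So we may choose $y<t_0<t_1<R$ with $\psi'>0$ on $[0,t_1]$. For $t\le t_1$ and $x=\psi(t)$, iterating the equation for $A$ from $0$ gives an increasing sequence bounded by $t$. Its limit $A(x)$ solves $\psi(A(x))=x$, so $A(x)=t$. Put $\theta=\psi(t_0)$ and $\rho=\psi(t_1)$. Then $A(\rho)<\infty$, and
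\[
\Phi(\theta)=\theta A'(\theta)=\frac{\psi(t_0)}{\psi'(t_0)}=\frac{t_0}{t_0+1-t_0B''(t_0)}>1. \qedhere
\]
\end{proof}

\subsection{Configurations}
\label{sec:conf}
A \emph{configuration} $\zeta$ is a set of vertex-disjoint clusters with vertex sets in $[n]$. The vertices not covered by $\zeta$ are \emph{free}. The clusters and the free vertices are the \emph{parts} of $\zeta$. Deleting the bridges of a graph in $\cG_n$ leaves a configuration. Let $\Omega_\zeta$ be the set of connected graphs for which this configuration is $\zeta$, and let $\cC_n=\bigcup_\zeta\Omega_\zeta$.

Let $\mathsf M_\zeta$ be the multigraph on the parts whose edges are the pairs of vertices from different parts. Adding a forest of $\mathsf M_\zeta$ to $\zeta$ gives a graph in $\cG_n$, and the spanning trees correspond exactly to $\Omega_\zeta$. Similar conditioning is used in \cite{BBG,MS}. If there are $\kappa$ parts, the weighted Cayley formula \cite{Moon} gives
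\begin{equation}
\label{eq:cayley}
|\Omega_\zeta|=n^{\kappa-2}\prod_{K\in\zeta}|K|=n^{n-2}\prod_{K\in\zeta}z(K),
\qquad\text{where } z(K)=|K|\,n^{1-|K|}.
\end{equation}
Hence the configuration of a uniform graph from $\cC_n$ has law $\pi(\zeta)\propto\prod_{K\in\zeta}z(K)$.

\section{Peeling a Cluster}
\label{sec:peeling}

In Sections~\ref{sec:peeling}--\ref{sec:main} the class $\cG$ is subcritical, and $\theta,\rho$ are as in Lemma~\ref{le:theta}. We shall choose constants $b\ge6$, $M\ge\max(h,3)$, $r$ and $L\ge r$, in this order and depending only on $\cG$. The constant $L$ is fixed in Section~\ref{sec:config}.

To every cluster $K$ we assign a set of \emph{moves}. A move $\alpha$ of $K=K_\alpha$ consists of a weight $p_\alpha$, a connected set $X_\alpha\subsetneq V(K)$, and a sequence of graphs
\[
K=J_0,J_1,\dots,J_t
\]
from $\cG$ on the vertex set $V(K)$, in which consecutive graphs differ in one edge meeting $X_\alpha$. The last graph has the form $H_\alpha\cup\tau_\alpha$. Here $H_\alpha$ is a cluster or a single vertex, it contains $V(K)\setminus X_\alpha$, and $\tau_\alpha$ is the edge set of pendant trees attached to it. The weights of the moves of $K$ sum to one.

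\subsection{Construction of the Moves}
If $|K|\le2L$, there is just one move, the \emph{removal} of $K$. Choose a vertex $v$ such that $X=V(K)\setminus\{v\}$ is connected. Delete edges one by one until only a spanning tree of $X$ and one edge from $X$ to $v$ remain. Then $H_\alpha$ is the vertex $v$.

Now let $|K|>2L$, and fix a set $W$ for $K$ as in Lemma~\ref{le:separator}. Every component $X$ of $K-W$ has a nonempty neighbourhood. We call $X$ \emph{bulky} if
\[
|X|\ge b\,|N(X)|\log(2|X|).
\]
We call it \emph{repeated} if it is not bulky and at least $M$ non-bulky components have the neighbourhood $N(X)$. In the latter case $|N(X)|<h$, since $K_{h,h}\notin\cG$. Therefore a repeated component has size at most a constant $b'$ that depends only on $b$ and $h$.

The set $W$ and the components of neither kind together cover at most $CMb\log(2r)|K|/\sqrt r$ vertices. Once $b$ and $M$ are chosen, we take $r$ so large that this is at most $|K|/2$. Each bulky or repeated component $X$ gives one \emph{peeling} move, with weight proportional to $|X|$. Thus
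\begin{equation}
\label{eq:weight}
p_\alpha\le2|X_\alpha|/|K_\alpha| .
\end{equation}
To describe the move, write $S=N_K(X)$ and $s=|S|$.

\smallskip
\emph{Repeated components.} Delete edges meeting $X$ until only a spanning tree of $X$ and one edge from $X$ to $S$ remain. We claim that $H_\alpha=K-X$ is a cluster. Two further components with neighbourhood $S$ provide two edge-disjoint connected subgraphs containing $S$. So $K-X$ is connected, and a bridge of it would have all of $S$ on one side. It would then be a bridge of $K$.

\smallskip
\emph{Bulky components.} Here $|X|\ge4s$. A \emph{shift} is the deletion of an edge followed by the insertion of another one. We proceed in three stages.
\begin{enumerate}
\item Delete edges meeting $X$ until only a spanning tree of $X$ and one edge from each vertex of $S$ to $X$ remain. In the resulting tree on $X\cup S$, let $T_0$ be the union of the paths between vertices of $S$. If $s=1$, let $T_0$ be the edge at $S$. The rest of $X$ forms pendant trees attached to $T_0$.
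\item As long as $T_0$ contains a path $xvx'$ with $x,v\in X$ and $v$ of degree two in $T_0$, shift $vx'$ to $xx'$ and update $T_0$. Now $v$ belongs to a pendant tree. Throughout, the graph is a minor of $K$ with pendant trees attached, so it stays in $\cG$. In the end $T_0$ has either one vertex in $X$, or all its vertices in $X$ have degree at least three. Thus it has at most $s$ vertices in $X$ and fewer than $2s$ edges.
\item For each edge $xx'$ of $T_0$ that is a bridge of the current graph, with $x\in X$, take a leaf $v$ of a pendant tree. Shift its edge to $vx$ if necessary, and insert $vx'$. This creates a triangular block, which is in $\cG$ because $K$ contains a cycle. There are enough vertices since $|X|\ge4s$.
\end{enumerate}
Let $H_\alpha$ be the union of $K-X$, the tree $T_0$ and the triangles. It is connected, and no edge of $T_0$ or of a triangle is a bridge. An edge of $K-X$ lies on a cycle of $K$. If this cycle meets $X$, the edge lies on a path in $K-X$ between two distinct vertices of $S$, which we can close up in $T_0$. So $H_\alpha$ is a cluster. The set $Y=X\cap V(H_\alpha)$ is connected in $H_\alpha$, has neighbourhood $S$, and satisfies $|Y|\le3s<|X|$.

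\smallskip
For all peeling moves we have $|H_\alpha|\ge|K|-r>L$. For all moves we have $|X_\alpha|\le2L$, $|N_K(X_\alpha)|\le L$ and $t\le C$.

\subsection{Peeling is a Contraction}

\begin{lemma}
\label{le:contraction}
The constants $b$ and $M$ may be chosen such that the following holds. There are numbers $\beta_1,\dots,\beta_r\ge0$ with $\sum_j\beta_j\theta^j/j!\le1/4$ such that, for every cluster $H$ and every set $I$ of $j$ further vertices,
\[
\sum_\alpha p_\alpha|K_\alpha|\le\beta_j|H| .
\]
Here $\alpha$ ranges over the peeling moves with $H_\alpha=H$ and $V(K_\alpha)=V(H)\cup I$.
\end{lemma}
\begin{proof}
By \eqref{eq:weight} each move contributes at most $2|X_\alpha|$. In this proof $C$ does not depend on $b,M,r,L$.

Consider bulky moves with $|S|=s$, $|Y|=i$ and $|X|=\ell=i+j$. By Lemma~\ref{le:sets} there are at most $2^{i+s}|H|$ choices for $Y$. This set determines $S=N_H(Y)$, $X=Y\cup I$ and $K-X=H-Y$. It remains to specify the edges of $K$ meeting $X$.

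Contract each component of $K-(X\cup S)$ into a neighbour in $S$. The resulting simple graph on $X\cup S$ lies in $\cG$ and has the same edges meeting $X$. None of these is a bridge, since contraction creates no bridges in a multigraph. Every edge inside $S$ lies on a cycle through $X$. So this graph is a cluster, and there are at most $a_{\ell+s}$ possibilities. As $i+s\le4s\le\ell$, the contribution of the triple $(i,j,s)$ to $\beta_j\theta^j/j!$ is at most
\[
2\ell\,2^{i+s}\,C\rho^{-\ell-s}\frac{(\ell+s)!}{j!}\,\theta^j\le(\theta/\rho)^\ell(C\ell)^{5s}\le(\theta/\rho)^\ell e^{C\ell/b}.
\]
The last step uses $s\log(2\ell)\le\ell/b$, which also gives $\ell\ge b/2$. At most $\ell^2$ triples belong to a given $\ell$. Hence the total is at most $\sum_{\ell\ge b/2}\ell^2(\theta/\rho)^\ell e^{C\ell/b}$, and this is at most $1/8$ for large $b$.

For a repeated move we have $X=I$. The set $S$ is the neighbourhood in $H$ of at least $M-1$ connected sets $X'$ with $|X'|+|S|\le b'+h$. By Lemma~\ref{le:sets} there are at most $2^{b'+h}|H|/(M-1)$ such sets $S$. Each allows at most $2^{(b'+h)^2}$ choices for the edges meeting $X$. Since $b'$ does not depend on $M$, the total contribution is at most $1/8$ for large $M$.
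\end{proof}

\subsection{Recognizing a Move}
Call a graph $J_i$ of a move \emph{regular} unless it occurs in the middle of a shift. The graphs $J_0$ and $J_t$ are regular, and so is the larger of any two consecutive graphs. A regular graph is connected, and $X_\alpha$ is connected in it. The neighbourhood of $X_\alpha$ in it equals $N_K(X_\alpha)$, except for repeated moves, where it is a nonempty subset of $N_K(X_\alpha)$.

We say that a graph $\Gamma$ on $[n]$ \emph{shows} $\alpha$ if it induces a regular graph of $\alpha$ on $V(K_\alpha)$, and every edge with exactly one end in $V(K_\alpha)$ is a bridge of $\Gamma$ that does not meet $X_\alpha$.

\begin{lemma}
\label{le:recognize}
For every graph $\Gamma$ on $[n]$ and every vertex $v$, the moves $\alpha$ that are shown by $\Gamma$ and satisfy $v\in X_\alpha$ have total weight at most $C$.
\end{lemma}
\begin{proof}
The set $X=X_\alpha$ is connected in $\Gamma$, and $|X|+|N_\Gamma(X)|\le3L$. By Lemma~\ref{le:sets} there are at most $C$ choices for it. The pair $(K_\alpha,X)$ determines $\alpha$.

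If $\alpha$ is a removal or bulky, we recover $K_\alpha$ as follows. Replace the edges of $\Gamma$ meeting $X$ by one of at most $C$ edge sets on $X\cup N_\Gamma(X)$, and take the $2$-edge-connected component containing $X$.

If $\alpha$ is repeated, then $H=H_\alpha$ is the $2$-edge-connected component of $\Gamma-X$ containing $N_\Gamma(X)$. As in the previous proof there are at most $C|H|$ choices for $S$ and the edges meeting $X$. Each such move has weight at most $C/|H|$ by \eqref{eq:weight}.
\end{proof}

\section{A Poincar\'e Inequality for Configurations}
\label{sec:config}

A \emph{move of a configuration} $\zeta$ is a move $\alpha$ of one of its clusters. We write $\zeta^\alpha=\zeta-K_\alpha$ if $\alpha$ is a removal, and $\zeta^\alpha=\zeta-K_\alpha+H_\alpha$ otherwise. For a function $g$ on configurations put
\[
\cD(g)=\sum_\zeta\pi(\zeta)\sum_{\alpha\text{ move of }\zeta}p_\alpha\big(g(\zeta)-g(\zeta^\alpha)\big)^2 .
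\]

\begin{proposition}
\label{pro:config}
For all sufficiently large $n$ and all $g$ we have $\Var_\pi(g)\le C\,\cD(g)$.
\end{proposition}

Put $u_0=\theta/\Phi(\theta)\le1$, and let $\Phi_L$ be the series $\Phi$ truncated after the term $x^L$. By Lemma~\ref{le:theta} we may fix $L\ge r$ such that
\begin{equation}
\label{eq:L}
\Phi_L(\theta)>1
\qquad\text{and}\qquad
\Big(1+\frac{4L}{u_0^2}\Big)\sum_{m>L}m^3a_m\frac{\theta^{m-1}}{m!}\le\frac12 .
\end{equation}
A cluster is \emph{small} if it has at most $L$ vertices, and \emph{large} otherwise. We treat the small clusters first and then average over them. Throughout the section $n$ is sufficiently large.

\subsection{Small Clusters}
For $U\subset[n]$ let $\nu_U(\xi)=Z(|U|)^{-1}\prod_{K\in\xi}z(K)$ be the probability measure on configurations $\xi$ of small clusters inside $U$. Given that a set $I\subset U$ is free, $\xi$ has law $\nu_{U\setminus I}$. If $|U|=k\ge1$, a given vertex of $U$ is free with probability $u(k)=Z(k-1)/Z(k)$.

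\begin{lemma}
\label{le:small}
For all $U$ and $g$ we have $\Var_{\nu_U}(g)\le2\,\nu_U[\sum_{K\in\xi}(g(\xi)-g(\xi-K))^2]$.
\end{lemma}
\begin{proof}
We verify the condition of Lemma~\ref{le:bochner}, by an argument like the one for matchings in \cite{CCCYZ}. Let $i(K,K')$ be the number of common vertices of $K$ and $K'$. Then $\lambda_K\le z(K)$ and
\[
Q_{K,K'}=\lambda_K\lambda_{K'}\one_{i(K,K')\ge1}=\lambda_K\lambda_{K'}\,i(K,K')-\lambda_K\lambda_{K'}\big(i(K,K')-1\big)_+ .
\]
The first matrix on the right is a Gram matrix, hence positive semidefinite. The small clusters containing two given vertices have total $z$-weight at most $C/n$. Therefore $\sum_{K'}\lambda_{K'}(i(K,K')-1)_+\le C/n$, and the quadratic form of the second matrix is at most $(C/n)\sum_K\lambda_Kc_K^2$.
\end{proof}

\begin{lemma}
\label{le:free}
Let $|U|=k\ge1$.
\begin{enumerate}
\item For $j\ge1$ we have $\displaystyle\sum_{I\subset U,\,|I|=j}n^{-j}\,\nu_U(I\text{ free})\le\min\Big(\theta,\frac kn\Big)\frac{\theta^{j-1}}{j!}$.
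\item For $1\le m<k$ we have $\displaystyle\Big|\frac{u(k-m)}{u(k)}-1\Big|\le\frac{4Lm}{u_0^2k}$.
\item For $1\le j\le2L$ and every function $g$,
\[
\sum_{I\subset U,\,|I|=j}n^{1-j}\,\nu_U(I\text{ free})\big(\nu_U[g\mid I\text{ free}]-\nu_U[g]\big)^2\le C\Var_{\nu_U}(g).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the number of free vertices in $U$, and put $q(k)=\nu_U[N]/n=ku(k)/n$.

(1) For $3\le m\le L$ the expected number of clusters of size $m$ is $ma_mn^{1-m}\nu_U[\binom Nm]$. By Jensen's inequality this is at least $n\,ma_m(q(k)-L/n)_+^m/m!$. Counting vertices gives $\Phi_L((q(k)-L/n)_+)\le k/n\le1$. By \eqref{eq:L} it follows that $q(k)\le\theta$ for all $k\le n$, once $n$ is large. Also $q(k)\le k/n$. The sum in question is zero if $j>k$, and otherwise equals $q(k)q(k-1)\cdots q(k-j+1)/j!$.

(2) Distinguishing the part that contains a given vertex and using (1), we find
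\[
\frac1{u(k)}=\frac{Z(k)}{Z(k-1)}\le1+\sum_{3\le m\le L}ma_m\frac{\theta^{m-1}}{(m-1)!}\le\frac1{u_0}.
\]
Lemma~\ref{le:small} gives $0\le\Var_{\nu_U}(N)\le2Lk$. On the other hand, for $k\ge2$,
\[
\Var_{\nu_U}(N)=ku(k)\big(1-u(k)\big)+k(k-1)u(k)\big(u(k-1)-u(k)\big).
\]
Thus $|u(k-1)-u(k)|\le2L/(u_0(k-1))$. For $m\le k/2$ we sum these bounds and get $|u(k-m)-u(k)|\le4Lm/(u_0k)$. For $m>k/2$ this inequality is trivial. Now divide by $u(k)\ge u_0$.

(3) Let $\phi=\sum_In^{1-j}c_I\one_{I\text{ free}}$. A small cluster $K$ intersects at most $Ln^{j-1}$ of the sets $I$. So the Cauchy--Schwarz inequality gives $(\nabla_K\phi)^2\le Ln^{1-j}\sum_Ic_I^2$, with the sum over the free sets that intersect $K$. The small clusters intersecting a given $I$ have total $z$-weight at most $C$. Lemma~\ref{le:small} therefore yields $\Var_{\nu_U}(\phi)\le C\sum_In^{1-j}\nu_U(I\text{ free})c_I^2$, and Lemma~\ref{le:duality} applies.
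\end{proof}

\subsection{Large Clusters}
Write $\zeta=\eta\cup\xi$, where $\eta$ consists of the large clusters, and let $U_\eta$ be the set of vertices not covered by $\eta$. Under $\pi$, the law of $\eta$ is $\bar\pi(\eta)\propto Z(|U_\eta|)\prod_{K\in\eta}z(K)$, and the conditional law of $\xi$ is $\nu_{U_\eta}$. Since peeling leaves a large cluster, $\eta^\alpha$ again consists of large clusters. Define $\bar\cD$ in the same way as $\cD$, with $\bar\pi$ in place of $\pi$.

\begin{lemma}
\label{le:large}
For every function $\bar g$ of $\eta$ we have $\Var_{\bar\pi}(\bar g)\le8\,\bar\cD(\bar g)$.
\end{lemma}
\begin{proof}
We first apply Lemma~\ref{le:bochner} to $\bar\pi$. The birth rates depend only on $U=U_\eta$. With $k=|U|$ they are
\[
\lambda_K(U)=z(K)\,\nu_U\big(V(K)\text{ free}\big)=z(K)\frac{Z(k-|K|)}{Z(k)}\qquad\text{if }V(K)\subset U,
\]
and zero otherwise. By Lemma~\ref{le:free}(1), the clusters of size $m$ have total rate at most $k\,ma_m\theta^{m-1}/m!$. Fix $v\in U$. The clusters containing $v$ account for a fraction $m/k$ of this total. For each of the others, $\lambda_K(U-v)/\lambda_K(U)=u(k-m)/u(k)$. Hence Lemma~\ref{le:free}(2) and \eqref{eq:L} give
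\[
\sum_{K}|K|\,\big|\lambda_K(U)-\lambda_K(U-v)\big|\le\frac12 .
\]
Removing the vertices of a cluster $K$ from $U$ one at a time, we obtain $\sum_{K'}|K'||Q_{K,K'}|\le\frac12|K|\lambda_K$. We combine this with the symmetry of $Q$ and the inequality $2|c_Kc_{K'}|\le c_K^2|K'|/|K|+c_{K'}^2|K|/|K'|$. This verifies the condition of Lemma~\ref{le:bochner}, so
\begin{equation}
\label{eq:largegap}
\Var_{\bar\pi}(\bar g)\le2\,\bar\pi\Big[\sum_K\lambda_K(\nabla_K\bar g)^2\Big].
\end{equation}

It remains to replace the death of a whole cluster by moves. Fix $\eta$ and $U=U_\eta$. If $\alpha$ is a peeling move with $H_\alpha=H$ and $V(K_\alpha)=V(H)\cup I\subset U$, then
\[
\frac{\lambda_{K_\alpha}}{\lambda_H}=\frac{|K_\alpha|}{|H|}\,n^{-|I|}\,\nu_{U\setminus V(H)}(I\text{ free}).
\]
By Lemmas~\ref{le:contraction} and~\ref{le:free}(1), for every large cluster $H$ inside $U$,
\begin{equation}
\label{eq:contract}
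\sum_{\alpha:\,H_\alpha=H}p_\alpha\lambda_{K_\alpha}\le\lambda_H\sum_j\beta_j\frac{\theta^j}{j!}\le\frac{\lambda_H}4 .
\end{equation}
Put $\phi(K)=\nabla_K\bar g(\eta)$ for large clusters inside $U$, and $\phi(H)=0$ if $H$ is a single vertex. Let $\|\phi\|^2=\sum_K\lambda_K\phi(K)^2=\sum_\alpha p_\alpha\lambda_{K_\alpha}\phi(K_\alpha)^2$, where $\alpha$ ranges over the moves of large clusters inside $U$. Minkowski's inequality and \eqref{eq:contract} give
\[
\|\phi\|\le\Big(\sum_\alpha p_\alpha\lambda_{K_\alpha}\big(\phi(K_\alpha)-\phi(H_\alpha)\big)^2\Big)^{1/2}+\frac12\|\phi\| .
\]
So $\|\phi\|^2$ is at most four times the sum in brackets. The $\bar\pi$-expectation of this sum is $\bar\cD(\bar g)$, and the claim follows from \eqref{eq:largegap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:config}]
Write $g_\eta(\xi)=g(\eta\cup\xi)$ and $\bar g(\eta)=\nu_{U_\eta}[g_\eta]$. Then
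\[
\Var_\pi(g)=\bar\pi\big[\Var_{\nu_{U_\eta}}(g_\eta)\big]+\Var_{\bar\pi}(\bar g).
\]
The first term is at most $2\cD(g)$ by Lemma~\ref{le:small}. By Lemma~\ref{le:large} it suffices to show that $\bar\cD(\bar g)\le C\cD(g)$.

Let $\alpha$ be a move of $\eta$, and put $\eta'=\eta^\alpha$, $U'=U_{\eta'}$ and $I=U'\setminus U_\eta$. Then
\begin{equation}
\label{eq:split}
\bar g(\eta)-\bar g(\eta')=\nu_{U_\eta}[g_\eta-g_{\eta'}]+\big(\nu_{U'}[g_{\eta'}\mid I\text{ free}]-\nu_{U'}[g_{\eta'}]\big).
\end{equation}
We square both terms, multiply by $p_\alpha\bar\pi(\eta)$ and sum over $\eta$ and $\alpha$. By Jensen's inequality the first term contributes at most $\cD(g)$. For the second, note that
\[
\bar\pi(\eta)=\bar\pi(\eta')\,\frac{z(K_\alpha)}{z(H_\alpha)}\,\nu_{U'}(I\text{ free}),
\]
where $z=1$ for a single vertex. Fix $\eta'$ and $I$, and let $j=|I|\le2L$. The sum of $p_\alpha z(K_\alpha)/z(H_\alpha)$ over the corresponding removals is at most $ja_jn^{1-j}$. Over the corresponding peeling moves it is at most $\beta_jn^{1-j}$, by Lemma~\ref{le:contraction} and since $\eta'$ has at most $n$ clusters. Lemma~\ref{le:free}(3) now bounds the contribution of the second term in \eqref{eq:split} by $C\bar\pi[\Var_{\nu_{U_\eta}}(g_\eta)]\le C\cD(g)$.
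\end{proof}

\section{The Spectral Gap of the Edge Dynamics}
\label{sec:main}

\begin{theorem}
\label{te:main}
Let $\cG$ be a subcritical addable minor-closed class. There is a constant $C$ such that for all $n\ge2$ the edge dynamics on $\cG_n$ satisfies
\[
\tfrac12\,n(n-1)\le\trel\le C\,n(n-1).
\]
\end{theorem}

\begin{corollary}
\label{co:mix}
For such a class and all $0<\epsilon<1$,
\[
\tmix(\epsilon)\le Cn^2\big(n\log n+\log(1/\epsilon)\big),
\qquad\text{and}\qquad
\tmix(1/4)\ge\big(\tfrac12-o(1)\big)n^2\log n .
\]
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:trel} and $|\cG_n|\le C^nn!$. For the lower bound, start from a path on $[n]$ and run $\lfloor\frac12n(n-1)\log n\rfloor$ steps. The number of its edges that are never selected has mean $(1+o(1))\sqrt n$ and variance at most its mean. In equilibrium, by symmetry, the expected number of edges of this path that are present is at most $2d$. Hence the total variation distance tends to one.
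\end{proof}

To prove the theorem we compare moves with single-edge steps, along paths as in \cite{DSC}. Bridges attached to $X_\alpha$ would make a move hard to recognize, so we first condition on their absence. Let $n$ be large and let $f$ be a function on $\cG_n$. Write $f[A]$ for its average over a set $A$, and put $g(\zeta)=f[\Omega_\zeta]$. For a move $\alpha$ of $\zeta$ define
\begin{align*}
A^+_{\zeta,\alpha}&=\{G\in\Omega_\zeta:\text{ no bridge of $G$ meets }X_\alpha\},\\
A^-_{\zeta,\alpha}&=\{G\in\Omega_{\zeta^\alpha}:\text{ the bridges of $G$ meeting $X_\alpha$ are exactly the edges of }\tau_\alpha\}.
\end{align*}
Replacing $K_\alpha$ by $H_\alpha\cup\tau_\alpha$ is a bijection from $\Omega_\zeta$ to $\{G\in\Omega_{\zeta^\alpha}:\tau_\alpha\subset E(G)\}$, and it maps $A^+_{\zeta,\alpha}$ onto $A^-_{\zeta,\alpha}$. If $\zeta$ has $\kappa$ parts, then the Cayley formula, with the vertices of $X_\alpha$ omitted, gives
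\begin{equation}
\label{eq:nobridge}
\frac{|A^\pm_{\zeta,\alpha}|}{|\Omega_\zeta|}=\Big(1-\frac{|X_\alpha|}{|K_\alpha|}\Big)\Big(1-\frac{|X_\alpha|}n\Big)^{\kappa-2}\ge c .
\end{equation}
Here we used $|X_\alpha|\le2L$, $|X_\alpha|<|K_\alpha|$ and $\kappa\le n$. The next lemma shows that the conditioning is harmless.

\begin{lemma}
\label{le:patterns}
With sums over all configurations $\zeta$ and their moves $\alpha$,
\[
\sum_{\zeta,\alpha}p_\alpha|A^+_{\zeta,\alpha}|\big(f[A^+_{\zeta,\alpha}]-g(\zeta)\big)^2
+\sum_{\zeta,\alpha}p_\alpha|A^-_{\zeta,\alpha}|\big(f[A^-_{\zeta,\alpha}]-g(\zeta^\alpha)\big)^2
\le C\sum_\zeta\cV(f;\Omega_\zeta).
\]
\end{lemma}
\begin{proof}
Fix a configuration $\zeta_0$. In the first sum consider the terms with $\zeta=\zeta_0$, and put $\sigma_\alpha=\emptyset$. In the second consider those with $\zeta^\alpha=\zeta_0$, and put $\sigma_\alpha=\tau_\alpha$. In either case $\alpha$ determines $\zeta$, and the following argument applies to each of the two families.

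Say that a forest $F$ of $\mathsf M_{\zeta_0}$ \emph{displays} $\alpha$ if its edges meeting $X_\alpha$ are exactly those of $\sigma_\alpha$. Then the graph formed by $\zeta_0$ and $F$ shows $\alpha$, through $J_0$ or $J_t$ respectively. The set $A_\alpha=A^\pm_{\zeta,\alpha}$ consists of the spanning trees that display $\alpha$. By \eqref{eq:nobridge} and the bijection above, at most $C|A_\alpha|$ spanning trees contain $\sigma_\alpha$.

Let $\phi(F)=\sum_\alpha p_\alpha c_\alpha\one_{F\text{ displays }\alpha}$. Let $T$ be a spanning tree and $e\in T$. If exactly one of $T$ and $T-e$ displays $\alpha$, then $e$ meets $X_\alpha$. These moves have total weight at most $C$ by Lemma~\ref{le:recognize}. Hence
\[
\big(\phi(T)-\phi(T-e)\big)^2\le C\sum_\alpha p_\alpha c_\alpha^2\,\one_{\text{exactly one of $T$, $T-e$ displays }\alpha}.
\]
For a fixed $\alpha$, there are $|\sigma_\alpha||A_\alpha|$ pairs $(T,e)$ in which only $T$ displays $\alpha$. If only $T-e$ does, then $T\supset\sigma_\alpha$ and $T$ determines $e$, so there are at most $C|A_\alpha|$ such pairs. Lemma~\ref{le:trees} gives $\sum_T(\phi(T)-\bar\phi)^2\le C\sum_\alpha p_\alpha|A_\alpha|c_\alpha^2$. By Lemma~\ref{le:duality} the terms under consideration sum to at most $C\cV(f;\Omega_{\zeta_0})$.
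\end{proof}

\begin{proposition}
\label{pro:connected}
For all sufficiently large $n$ we have $\cV(f;\cC_n)\le C\,\cE(f)$.
\end{proposition}
\begin{proof}
We have $\cV(f;\cC_n)=\sum_\zeta\cV(f;\Omega_\zeta)+|\cC_n|\Var_\pi(g)$. Lemma~\ref{le:trees}, applied to each $\mathsf M_\zeta$, shows that $\sum_\zeta\cV(f;\Omega_\zeta)\le\cE(f)$. By Proposition~\ref{pro:config}, \eqref{eq:nobridge} and Lemma~\ref{le:patterns},
\begin{align*}
|\cC_n|\Var_\pi(g)&\le C\sum_{\zeta,\alpha}p_\alpha|\Omega_\zeta|\big(g(\zeta)-g(\zeta^\alpha)\big)^2\\
&\le C\cE(f)+C\sum_{\zeta,\alpha}p_\alpha|A^+_{\zeta,\alpha}|\big(f[A^+_{\zeta,\alpha}]-f[A^-_{\zeta,\alpha}]\big)^2 .
\end{align*}
For $G\in A^+_{\zeta,\alpha}$ let $G_i$ be obtained from $G$ by replacing $K_\alpha$ with $J_i$. Then $G_i\in\cG_n$, since each of its blocks is a block of $J_i$ or of $G$. As $t\le C$, the Cauchy--Schwarz inequality bounds the last sum by
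\[
C\sum_{\zeta,\alpha}p_\alpha\sum_{G\in A^+_{\zeta,\alpha}}\ \sum_{i<t}\big(f(G_i)-f(G_{i+1})\big)^2 .
\]
Suppose that $\{G_i,G_{i+1}\}=\{\Gamma,\Gamma-e\}$. Then $\Gamma$ shows $\alpha$, the edge $e$ meets $X_\alpha$, and the pair $(\Gamma,\alpha)$ determines $G$ and $\zeta$. By Lemma~\ref{le:recognize}, each term $(f(\Gamma)-f(\Gamma-e))^2$ occurs with total weight at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
For the lower bound let $f$ be the indicator of a fixed edge. This edge is present with probability $p\le1/2$, and $\cV(f;\cG_n)/\cE(f)=1-p$.

For the upper bound we may assume that $n$ is large, since the chain is irreducible for every $n$. It remains to include the disconnected graphs, which we do by counting bridges as in \cite{MSW}. Normalize $f$ so that $f[\cC_n]=0$, and let $s_j^2$ be the sum of $f^2$ over the graphs with $j$ components. Then $s_1^2\le C\cE(f)$ by Proposition~\ref{pro:connected}.

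A graph with $j\ge2$ components has at least $(j-1)(n-j+1)$ pairs of vertices in different components. Let $P$ be the Markov kernel that joins a uniformly chosen such pair. A graph $G'$ with $j-1$ components has at most $n-j+1$ bridges, so $\sum_GP(G,G')\le1/(j-1)$. Minkowski's inequality gives
\[
s_j\le\delta_j+\frac{s_{j-1}}{\sqrt{j-1}},
\qquad\text{where }\ \delta_j^2=\sum_{G,G'}P(G,G')\big(f(G)-f(G')\big)^2
\]
and $G$ ranges over the graphs with $j$ components. Since $\sum_j\delta_j^2\le\cE(f)$, and the coefficient of $s_{j-1}$ is at most $1/\sqrt2$ for $j\ge3$, we obtain $\sum_js_j^2\le C\cE(f)$. The claim follows from \eqref{eq:trel}.
\end{proof}

\section{Classes with a Planar Excluded Minor}
\label{sec:planar}

We finally verify the hypothesis of Theorem~\ref{te:main} for the classes considered in Noy's conjecture \cite{Noy}.

\begin{proposition}
\label{pro:noy}
An addable minor-closed class that omits a planar graph is subcritical.
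\end{proposition}

\begin{corollary}
\label{co:planar}
On every such class the edge dynamics has relaxation time $\Theta(n^2)$ and mixing time $O(n^3\log n)$. In particular, this holds for cacti, outerplanar graphs, series-parallel graphs, and graphs of tree-width at most $k$ for each fixed $k\ge1$.
\end{corollary}

By Robertson and Seymour \cite{RS}, the graphs in such a class have tree-width at most some $k$. Let $b_n$ be the coefficient of $x^n$ in $B(x)$, and put
\[
c_m=2^{k+1}k!\sum_{s=2}^k(m+s+1)\,b_{m+s+1}.
\]

\begin{lemma}
\label{le:centroid}
For $n\ge3$ we have
\[
b_n\le C\sum_{j=1}^{k+1}\sum_{t\ge0}\frac1{t!}\sum_{\substack{m_1+\dots+m_t=n-j\\1\le m_i\le n/2}}c_{m_1}\cdots c_{m_t}.
\]
\end{lemma}
\begin{proof}
Let $G\in\cG_n$ be $2$-connected. Take an inclusion-minimal chordal supergraph with clique number at most $k+1$. A centroid of its clique tree is a maximal clique $W$ such that every component $X$ of $G-W$ has at most $n/2$ vertices. By the characterization of the maximal cliques of minimal chordal supergraphs due to Bouchitt\'e and Todinca \cite[Thm.\ 3.15]{BT}, we have $N(X)\ne W$ for each $X$, and any two non-adjacent vertices of $W$ lie in the neighbourhood of a common component.

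Fix $X$, put $S=N(X)$, and take $v\in W\setminus S$. It follows that the component of $G-S$ containing $v$ is adjacent to all of $S$. Contract this component to $v$, and keep only the vertices of $X\cup S\cup\{v\}$ and the edges meeting $X$ or $v$. The resulting graph is in $\cG$. It is $2$-connected, because $2\le|S|\le k$ and the $2$-connectivity of $G$ ensures that after deleting a vertex of $X$ each remaining component of $X$ still has a neighbour in $S$.

This graph and its vertex $v$ determine $S$ and $X$. Hence, for given sets with $|X|=m$ and $|S|=s$, there are at most $m!\,s!\,(m+s+1)b_{m+s+1}$ possibilities for the edges meeting $X$. Summing over $S\subset W$ gives at most $m!\,c_m$. The graph $G$ is determined by $G[W]$ and these data for all components.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:noy}]
If $R=\infty$ or $B''(R)=\infty$, then $xB''(x)$ takes the value $1$ in $(0,R)$. Suppose therefore that $R<\infty$ and $\sum_nn^2b_nR^n<\infty$. We shall show that $B$ converges at some $x\in(R,2R)$, which is a contradiction.

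Let $\epsilon>0$, $n_0\ge1$ and $n_1\ge\max(n_0,7(k+1))$ be parameters. Put $\Lambda=2+\sum_mc_mR^m<\infty$ and $\Sigma_N=\sum_{n_0<n\le N}n^2b_nx^n$. For $N>n_1$ the definition of $c_m$ gives
\begin{equation}
\label{eq:tail}
\sum_{n_0<m\le N/2}mc_mx^m\le C_1\Sigma_{N-1},
\end{equation}
where $C_1$ depends only on $\cG$.

Consider a tuple $(m_1,\dots,m_t)$ in Lemma~\ref{le:centroid} with $n>n_1$. If $t<n/(10n_0)$, then the entries larger than $n_0$ have sum at least $3n/4$, and each of them is at most $n/2$. So in all cases
\begin{equation}
\label{eq:pairs}
n^2\le6\sum_{i\ne i'}m_im_{i'}\one_{m_i,m_{i'}>n_0}+(10n_0t)^2\,\one_{t\ge n_1/(10n_0)} .
\end{equation}
Assume that $C_1\epsilon\le1$, that $\sum_{m\le n_0}c_mx^m\le\Lambda-1$, and that $\Sigma_{N-1}\le\epsilon$. Then $\sum_{m\le N/2}c_mx^m\le\Lambda$ by \eqref{eq:tail}. Inserting \eqref{eq:pairs} into Lemma~\ref{le:centroid} and summing over $n_1<n\le N$, we obtain
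\begin{equation}
\label{eq:boot}
\Sigma_N\le\Sigma_{n_1}+C_2\,\epsilon^2e^\Lambda+C_2\sum_{t\ge n_1/(10n_0)}(10n_0t)^2\frac{\Lambda^t}{t!},
\end{equation}
where $C_2$ depends only on $\cG$.

Choose $\epsilon\le1/C_1$ such that the second term on the right is at most $\epsilon/4$. Next choose $n_0$ with $\sum_{n>n_0}n^2b_nR^n\le\epsilon/4$, and then $n_1$ such that the third term is at most $\epsilon/4$. Finally choose $x>R$ so close to $R$ that $\Sigma_{n_1}\le\epsilon/2$ and $\sum_{m\le n_0}c_mx^m\le\Lambda-1$. By \eqref{eq:boot} and induction, $\Sigma_N\le\epsilon$ for all $N$. Hence $B(x)<\infty$.
\end{proof}

\end{document}
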